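\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\OO{\mathcal{O}}

\begin{document}
\title[Rigidity of trinomial hypersurfaces]{A short proof of the rigidity criterion for factorial trinomial hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Arzhantsev, a factorial trinomial hypersurface carries a non-trivial action of the additive group precisely when one of its exponents equals~$1$. We give a short self-contained proof: for a nonzero homogeneous locally nilpotent derivation, a variable that survives the largest number of iterations has exponent~$1$.
\end{abstract}

\maketitle

\section{Introduction}

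We work over an algebraically closed field $\KK$ of characteristic zero. A $\KK$-derivation $\delta$ of an algebra is locally nilpotent if each element of the algebra is annihilated by some power of $\delta$. For an affine variety $X$, such derivations of $\KK[X]$ correspond to actions of the additive group $\GG_a$ on $X$, see~\cite{F}. One calls $X$ rigid when zero is the only locally nilpotent derivation of $\KK[X]$. Early examples are the Pham--Brieskorn surfaces $x^k+y^l+z^m=0$ with $k\ge 2$ and $l,m\ge 3$, whose rigidity is due to Kaliman and Zaidenberg~\cite[Lemma~4]{KZ}.

This note concerns the hypersurfaces obtained when the three powers are replaced by monomials in disjoint sets of variables. Take $n=n_0+n_1+n_2$ variables $T_{ij}$, where $i=0,1,2$ and $1\le j\le n_i$, and put
$$
f=T_0^{l_0}+T_1^{l_1}+T_2^{l_2},\qquad T_i^{l_i}=T_{i1}^{l_{i1}}\cdots T_{in_i}^{l_{in_i}},
$$
all $n_i$ and $l_{ij}$ being positive integers. We refer to $l_{ij}$ as the exponent of $T_{ij}$. The variety $X=\{f=0\}\subseteq\KK^n$ is a trinomial hypersurface; it is factorial if $\KK[X]=\KK[T_{ij}]/(f)$ is a unique factorization domain. Our purpose is to simplify the proof of the following result of Arzhantsev~\cite[Theorem~1]{A}.

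\begin{theorem}\label{main}
Let $X$ be a factorial trinomial hypersurface. Then $X$ is rigid if and only if $l_{ij}\ge 2$ for all $i,j$.
\end{theorem}

The proof in~\cite{A} presents $X$ by a polyhedral divisor in the sense of Altmann and Hausen~\cite{AH} and applies Liendo's classification of homogeneous locally nilpotent derivations~\cite{L}. Gaifullin~\cite[Theorem~2]{G} later found a criterion for all trinomial hypersurfaces. He argues by induction on suspensions, with the result of~\cite{KZ} as one of four base cases. For systems of trinomials, see also~\cite{EGS}.

The closest earlier proof is that of Zaitseva~\cite{Z}, who deduces Theorem~\ref{main} from an explicit description of homogeneous locally nilpotent derivations. As presented in~\cite[Lemma~7, Propositions~3 and~2]{GZ}, the relevant part of this description has three steps. First, each monomial $T_i^{l_i}$ contains at most one variable outside the kernel. Second, the images of the three monomials are proportional; this uses gradings by the cyclic groups $\ZZ/l_{ij}\ZZ$. Third, a derivation with proportional images is a multiple of one of the derivations constructed in~\cite{AHHL}.

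We keep the reduction to homogeneous derivations used in~\cite{A,Z}, and we compare powers of $T_{ij}$ modulo $l_{ij}$, which is the idea of Zaitseva's second step. A related principle for general graded domains is due to Daigle, Freudenburg and Moser-Jauslin~\cite[Section~6]{DFM}. What we add is that a single such comparison, made for a variable that survives the largest number of iterations of the derivation, already proves the theorem. The three steps are thus replaced by the few lines of Section~\ref{sproof}, and no derivations need to be classified. The lemmas of Sections~\ref{sprel} and~\ref{sgrad} are known, but we prove them all, so that nothing beyond basic algebra is assumed.

The argument is insensitive to the number of monomials. In the last section we state what it gives for longer sums (Theorem~\ref{many}).

\section{Preliminaries}\label{sprel}

We write polynomials and their images in $\KK[X]$ in the same way. No monomial vanishes in $\KK[X]$, because $f$ does not divide a monomial. The first lemma is~\cite[Lemma~1]{A}.

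\begin{lemma}\label{one}
A trinomial hypersurface with an exponent equal to $1$ is not rigid.
\end{lemma}

\begin{proof}
Let $x$ be a variable with exponent $1$ and $y$ be a variable from another monomial. The derivation
$$
\delta=\frac{\partial f}{\partial y}\,\frac{\partial}{\partial x}-\frac{\partial f}{\partial x}\,\frac{\partial}{\partial y}
$$
annihilates $f$, so it acts on $\KK[X]$, where $\delta(y)\ne 0$. It annihilates the variables other than $x,y$, the polynomial $\delta(y)$ involves neither $x$ nor $y$, and $\delta(x)$ does not involve $x$. Hence $\delta$ is locally nilpotent.
\end{proof}

We need two standard facts, cf.~\cite[Chapter~1]{F}. Let $\delta$ be a locally nilpotent derivation of a $\KK$-algebra $A$. For nonzero $a\in A$, let $\nu(a)$ be the largest $m\ge 0$ with $\delta^m(a)\ne 0$.

\begin{lemma}\label{degree}
If $A$ is a domain, then $\nu(ab)\ge\nu(a)$ for all nonzero $a,b\in A$.
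\end{lemma}

\begin{proof}
With $p=\nu(a)$ and $q=\nu(b)$, the Leibniz rule gives
$\delta^{p+q}(ab)=\binom{p+q}{p}\delta^p(a)\delta^q(b)\ne 0$.
\end{proof}

If $A=\bigoplus_{w\in M}A_w$ is graded by an abelian group $M$, a derivation is homogeneous of degree $e$ when it maps every $A_w$ to $A_{w+e}$.

\begin{lemma}\label{homog}
If a finitely generated $\ZZ^k$-graded algebra has a nonzero locally nilpotent derivation $\delta$, then it has a nonzero homogeneous one.
\end{lemma}

\begin{proof}
Write $\delta=\sum\delta_e$, where $\delta_e$ is a homogeneous derivation of degree~$e$. The sum is finite since the algebra is finitely generated. Take the lexicographically largest $e$ with $\delta_e\ne 0$. For homogeneous $a$, the element $\delta_e^m(a)$ is the component of $\delta^m(a)$ of degree $\deg a+me$, so it vanishes for large $m$.
\end{proof}

\section{The grading of a factorial trinomial hypersurface}\label{sgrad}

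Let $l_i\in\ZZ^n$ be the exponent vector of the monomial $T_i^{l_i}$, and set
$$
\Lambda=\Bigl\{\sum_i c_il_i\ :\ c_i\in\ZZ,\ \sum_i c_i=0\Bigr\},\qquad M=\ZZ^n/\Lambda.
$$
Define the degree of a monomial to be the class of its exponent vector in $M$. Then $f$ is homogeneous, so $\KK[X]$ is $M$-graded, each component being spanned by the monomials of that degree. The $(i,j)$-th coordinate of a vector in $\Lambda$ is $c_il_{ij}$. Therefore
\begin{equation}\label{cong}
\deg\prod T_{ij}^{a_{ij}}=\deg\prod T_{ij}^{b_{ij}}
\quad\Longrightarrow\quad
a_{ij}\equiv b_{ij}\pmod{l_{ij}}\ \text{ for all } i,j.
\end{equation}

Put $d_i=\gcd(l_{i1},\ldots,l_{in_i})$. The next lemma is the easy half of the factoriality criterion of Hausen and Herppich~\cite[Theorem~1.1]{HH}.

\begin{lemma}\label{coprime}
If $X$ is factorial and all $l_{ij}\ge 2$, then the numbers $d_i$ are pairwise coprime.
\end{lemma}

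\begin{proof}
By symmetry it suffices to treat $d=\gcd(d_0,d_1)$. The local ring $(\OO,\mathfrak m)$ of $X$ at the origin is factorial. As $f$ has no linear term, $T_{21}$ lies in $\mathfrak m\setminus\mathfrak m^2$, so it is irreducible and hence prime in $\OO$. The domain $\OO/(T_{21})$ is the quotient of the local ring of $\KK^{n-1}$ at the origin by
$$
T_0^{l_0}+T_1^{l_1}=\prod_{\zeta^d=-1}\bigl(T_0^{l_0/d}-\zeta\, T_1^{l_1/d}\bigr).
$$
Thus this product of $d$ non-units is prime, which forces $d=1$.
\end{proof}

\begin{lemma}\label{free}
If the numbers $d_i$ are pairwise coprime, then $M\cong\ZZ^k$ for some $k$.
\end{lemma}

\begin{proof}
We check that $M$ has no torsion. Let $pw=\sum c_il_i$, where $w\in\ZZ^n$, $p$ is prime and $\sum c_i=0$. Then $p$ divides every $c_il_{ij}$, hence every $c_id_i$. Since $p$ divides at most one $d_i$, it divides all the $c_i$ with at most one exception, and $\sum c_i=0$ rules out the exception. So $w\in\Lambda$.
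\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sproof}

Lemma~\ref{one} gives one implication. For the other, suppose that all $l_{ij}\ge 2$ but $X$ is not rigid. By Lemmas~\ref{coprime}, \ref{free} and~\ref{homog}, the domain $\KK[X]$ has a nonzero locally nilpotent derivation $\delta$ that is homogeneous, say of degree $e\in M$.

Among the variables $T_{ij}$ choose one, $x$, with $\nu(x)$ maximal. Then $\delta(x)\ne 0$, since $\delta\ne 0$. There is another variable $y$ with $\delta(y)\ne 0$, for otherwise
$$
0=\delta(f)=\frac{\partial f}{\partial x}\,\delta(x)\ne 0.
$$
Both $\nu(\delta(x))=\nu(x)-1$ and $\nu(\delta(y))=\nu(y)-1$ are smaller than $\nu(x)$. By Lemma~\ref{degree}, $x$ divides neither $\delta(x)$ nor $\delta(y)$. Writing these two homogeneous elements as linear combinations of monomials, we therefore find monomials $u$ and $v$ not involving $x$ such that
$$
\deg u=\deg x+e,\qquad \deg v=\deg y+e.
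$$
The monomials $yu$ and $xv$ have the same degree, and they contain $x$ to the powers $0$ and $1$. By~\eqref{cong}, the exponent of $x$ in $f$ divides $1$. This contradiction proves the theorem. \qed

\section{Sums of more than three monomials}

Now let the index $i$ run from $0$ to $r$, where $r\ge 2$. We keep the notation $T_i^{l_i}$, $d_i$, $\Lambda$ and $M$.

\begin{theorem}\label{many}
Let $f=T_0^{l_0}+\ldots+T_r^{l_r}$, with $d_0,\ldots,d_r$ pairwise coprime. Then the hypersurface $X=\{f=0\}$ is rigid if and only if $l_{ij}\ge 2$ for all $i,j$.
\end{theorem}

\begin{proof}
No variable divides $g=f-T_0^{l_0}$. A repeated factor of $g$ would divide the monomial $\partial g/\partial T_{11}$, so $g$ is square-free. As a polynomial in $T_{01}$, then, $f$ is primitive and satisfies Eisenstein's criterion at any prime factor of $g$. Hence $\KK[X]=\KK[T_{ij}]/(f)$ is a domain. The proofs of Lemmas~\ref{one} and~\ref{free}, of~\eqref{cong}, and the argument of Section~\ref{sproof} now apply unchanged, with the hypothesis in place of Lemma~\ref{coprime}.
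\end{proof}

When all $n_i=1$, the rigidity in Theorem~\ref{many} is contained in a result of Chitayat and Daigle~\cite[Theorem~1.4(e)]{CD}.

\begin{example}
For every $r\ge 2$, the hypersurface
$$
x_0^2y_0^3+x_1^2y_1^3+\ldots+x_r^2y_r^3=0
$$
in $\KK^{2r+2}$ is rigid.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} K.~Altmann and J.~Hausen. Polyhedral divisors and algebraic torus actions. Math. Ann. 334 (2006), 557--607.

\bibitem{A} I.~Arzhantsev. On rigidity of factorial trinomial hypersurfaces. Internat. J. Algebra Comput. 26 (2016), no.~5, 1061--1070; arXiv:1601.02251.

\bibitem{AHHL} I.~Arzhantsev, J.~Hausen, E.~Herppich and A.~Liendo. The automorphism group of a variety with torus action of complexity one. Mosc. Math. J. 14 (2014), 429--471.

\bibitem{CD} M.~Chitayat and D.~Daigle. On the rigidity of certain Pham--Brieskorn rings. arXiv:1907.13259.

\bibitem{DFM} D.~Daigle, G.~Freudenburg and L.~Moser-Jauslin. Locally nilpotent derivations of rings graded by an abelian group. Adv. Stud. Pure Math. 75 (2017), 29--48.

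\bibitem{EGS} P.~Evdokimova, S.~Gaifullin and A.~Shafarevich. Rigid trinomial varieties. arXiv:2307.06672.

\bibitem{F} G.~Freudenburg. Algebraic Theory of Locally Nilpotent Derivations. Encyclopaedia Math. Sci. 136, Springer, 2006.

\bibitem{G} S.~Gaifullin. On rigidity of trinomial hypersurfaces and factorial trinomial varieties. arXiv:1902.06136.

\bibitem{GZ} S.~Gaifullin and Yu.~Zaitseva. On homogeneous locally nilpotent derivations of trinomial algebras. arXiv:1810.11839.

\bibitem{HH} J.~Hausen and E.~Herppich. Factorially graded rings of complexity one. In: Torsors, \'Etale Homotopy and Applications to Rational Points, London Math. Soc. Lecture Note Ser. 405 (2013), 414--428.

\bibitem{KZ} S.~Kaliman and M.~Zaidenberg. Miyanishi's characterization of the affine 3-space does not hold in higher dimensions. Ann. Inst. Fourier 50 (2000), 1649--1669.

\bibitem{L} A.~Liendo. Affine $T$-varieties of complexity one and locally nilpotent derivations. Transform. Groups 15 (2010), 389--425.

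\bibitem{Z} Yu.~Zaitseva. Homogeneous locally nilpotent derivations of nonfactorial trinomial algebras. Math. Notes 105 (2019), no.~6, 818--830; arXiv:1710.10610.

\end{thebibliography}

\end{document}
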